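\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=0.9in]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{cons}{Construction}

\newcommand{\cex}{\mathrm{ex}_{\circlearrowright}}
\newcommand{\oex}{\mathrm{ex}_{\to}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Pairwise crossing triangles:\\ the Capoyleas--Pach theorem fails for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two $r$-gons inscribed in a convex $n$-gon {\em cross} if their vertices alternate. The largest family of $r$-gons with no $k$ pairwise crossing members has size $\binom{n}{r}-\binom{n-r(k-1)}{r}$ when $r=2$, by a theorem of Capoyleas and Pach~\cite{CP} (1992), and also when $k=2$. Anastos, Jin, Kwan and Sudakov~\cite{AJKS} (2023) conjectured that this formula holds for all $r$ and $k$, and for ordered cliques of every $r$-partite pattern.

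We disprove the conjecture for every $r\ge 3$. For pairwise crossing $r$-gons and all large $k$, even the coefficient of the leading term is larger than predicted. The exact formula also fails for all but an exponentially small proportion of the $r$-partite patterns.
\end{abstract}

\section{Introduction}

Let $\Omega_n$ consist of $n$ points in strictly convex position in the plane, labelled $1,\dots,n$ clockwise. An $r$-uniform {\em convex geometric hypergraph}, or {\em cgh}, is a family of $r$-element subsets of $\Omega_n$. Its members are called {\em edges} and are viewed as convex $r$-gons. Two edges {\em cross} if they have no common vertex and their vertices alternate around $\Omega_n$. Any $k$ pairwise crossing edges form a copy of the {\em crossing matching} $M_k^r$, which has vertices $v_1<v_2<\dots<v_{rk}$ and edges
\[ \{v_l,v_{l+k},\dots,v_{l+(r-1)k}\},\qquad 1\le l\le k. \]
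This description does not depend on where the circle is cut. We write $\cex(n,M_k^r)$ for the largest size of an $r$-uniform cgh on $\Omega_n$ with no copy of $M_k^r$.

Extremal problems for pairs of triangles in a cgh were studied by Bra{\ss}~\cite{Brass} and by Aronov, Dujmovi\'c, Morin, Ooms and da Silveira~\cite{ADMOS}. F\"uredi, Mubayi, O'Neill and Verstra\"ete~\cite{FMOV} gave exact results for most of the eight pairs, including $M_2^3$ (their configuration $M_3$), with a general theory as the eventual aim. A natural candidate for a theorem of such a theory is a single formula for all crossing matchings. In this paper we show that the expected formula is wrong.

\subsection{Pairwise crossing polygons.}

For $n\ge rk$ put
\[ \Phi_r(n,k)=\binom{n}{r}-\binom{n-r(k-1)}{r}. \]
This is at most $r(k-1)\binom{n}{r-1}$, and the two are asymptotically equal as $n/k\to\infty$. A simple construction (Construction~\ref{c:standard}) shows $\cex(n,M_k^r)\ge\Phi_r(n,k)$.

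Capoyleas and Pach~\cite{CP} proved that equality holds for $r=2$ and all $k$. In fact every maximal $M_k^2$-free graph has exactly $\Phi_2(n,k)$ edges~\cite{DKM,Nak}. These graphs are the {\em multitriangulations}, and they have an extensive theory; see~\cite{Jonsson,PP,PS}. Equality also holds for $k=2$ and all $r$. This is the ordered Erd\H{o}s--Ko--Rado theorem of F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{FJKMV}, and a form of it appears in the work of Oppermann and Thomas~\cite{OT} on triangulations of cyclic polytopes. For fixed $k,r\ge3$ it was shown in~\cite{FJKMV} that
\begin{equation}\label{eq:known}
(r-o(1))(k-1)\binom{n}{r-1}\le \cex(n,M_k^r)\le 2(r-1)(k-1)\binom{n}{r-1},
\end{equation}
and the asymptotic behavior was left open for every such pair. Anastos, Jin, Kwan and Sudakov~\cite{AJKS} conjectured that $\cex(n,M_k^r)=\Phi_r(n,k)$ always (see Conjecture~\ref{conj} below). Our main result is that this is not even asymptotically true, in any uniformity greater than two.

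\begin{thm}\label{thm:main}
There is an absolute constant $k_0$, and for each $r\ge3$ there is a constant $C_r$, such that for all $k\ge k_0$ and $n\ge C_rk$,
\[ \cex(n,M_k^r)\ \ge\ \bigl(r+10^{-14}\bigr)(k-1)\binom{n}{r-1}. \]
\end{thm}

In particular $\cex(n,M_k^r)>(k-1)\,\cex(n,M_2^r)$ in this range. So a family of triangles with no $k$ pairwise crossing members can be larger than any union of $k-1$ crossing-free families, which never happens for chords. We have not tried to optimize the constant $10^{-14}$, and we do not determine the correct coefficient.

\subsection{Other ordered matchings.}

The conjecture in~\cite{AJKS} concerns a wider class of matchings on linearly ordered vertex sets. Let $\pi\in\{+,-\}^r$. The ordered matching $M_k(\pi)$ has $rk$ vertices, divided into $r$ consecutive intervals of size $k$. From the $j$th interval, its $l$th edge takes the $l$th smallest vertex if $\pi_j=+$, and the $l$th largest vertex if $\pi_j=-$. The vectors $\pi$ and $-\pi$ give the same matching, and the resulting $2^{r-1}$ matchings are the cliques of the {\em $r$-partite patterns} of~\cite{AJKS}. The constant vector gives $M_k^r$. Let $\oex(n,F)$ be the largest size of an ordered $r$-uniform hypergraph on $n$ vertices with no order-preserving copy of $F$, so that $\oex(n,M_k^r)=\cex(n,M_k^r)$.

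\begin{conj}[Anastos, Jin, Kwan and Sudakov~\cite{AJKS}]\label{conj}
For all $\pi\in\{+,-\}^r$ and $n\ge rk$, we have $\oex(n,M_k(\pi))=\Phi_r(n,k)$.
\end{conj}

They proved this for $k=2$ and every $\pi$, and for every $k$ when the signs of $\pi$ alternate. From the case $r=3$ of Theorem~\ref{thm:main} we deduce that it fails for most patterns.

\begin{thm}\label{thm:patterns}
Let $k\ge k_0$, and suppose that $\pi\in\{+,-\}^r$ has three consecutive equal signs. Then $\oex(n,M_k(\pi))>\Phi_r(n,k)$ for all sufficiently large $n$.
\end{thm}

The number of patterns not covered by Theorem~\ref{thm:patterns} is a Fibonacci number, and is $O(1.62^r)$.

\subsection{Summary of results.} The table compares the cases mentioned above with those in this paper.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
Pattern & Range & Extremal function & Source\\
\hline\hline
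crossing, $r=2$ & all $k$ & $=\Phi_2(n,k)$ & \cite{CP}\\
\hline
any & $k=2$ & $=\Phi_r(n,2)$ & \cite{FJKMV,AJKS}\\
\hline
alternating & all $k$ & $=\Phi_r(n,k)$ & \cite{AJKS}\\
\hline\hline
crossing, $r\ge3$ & $k\ge k_0$, $n\ge C_rk$ & $\ge(1+10^{-14}/r)\,\Phi_r(n,k)$ & Theorem~\ref{thm:main}\\
\hline
three consecutive equal signs & $k\ge k_0$, $n$ large & $>\Phi_r(n,k)$ & Theorem~\ref{thm:patterns}\\
\hline
\end{tabular}
\end{center}

\subsection{Organization.}

All constructions are given in Section~\ref{sec:cons}. The idea is as follows. We begin with a cgh of asymptotically the conjectured size, in which the supply of triangles is governed by the parabola $-u^2/2$, suitably translated. We then replace the parabola by inscribed polygons whose nodes have a small spacing $\Delta$. On average over the position of the nodes, this lowers the parabola by $\Delta^2/12$, but it lowers its Legendre transform by only $\Delta^2/24$. The first quantity limits the size of a crossing matching, while the second counts the triangles lost. With a single polygon a matching could stay at the nodes and lose nothing. With triangles we can let the nodes move, and arrange that every matching loses more than half of the average amount.

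The inequality expressing this last fact is proved in Section~\ref{sec:ineq}. Sections~\ref{sec:free} and~\ref{sec:count} contain the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:patterns} the proof of Theorem~\ref{thm:patterns}. Open questions are in Section~\ref{sec:remarks}.

\subsection{Notation.}

We write $a_+=\max\{a,0\}$, and $\{a\}$ for the fractional part of a real number $a$. Let
\[ \phi(a)=\{a\}\,(1-\{a\}). \]
The function $\phi$ is $1$-Lipschitz and takes values in $[0,1/4]$. The function $a^2+\phi(a)$ interpolates $a^2$ linearly between consecutive integers, so it is convex. For a concave function $S$ on $[0,\infty)$ and $p\ge0$, put $S^*(p)=\sup_{u\ge0}(S(u)-pu)$. We use the conventions $1/q=0$ and $q/(1+q)=1$ for $q=\infty$.

\section{Constructions}\label{sec:cons}

\begin{cons}[The conjectured extremal example~\cite{FJKMV,AJKS}]\label{c:standard}
Let $L(n,\pi)$ be the family of $r$-subsets of $\{1,\dots,n\}$ which occur as the $k$th edge of a copy of $M_k(\pi)$ in the complete hypergraph. Such a set must leave room for $k-1$ further vertices on a prescribed side of each of its elements, so $|L(n,\pi)|=\binom{n-r(k-1)}{r}$. The complement of $L(n,\pi)$ is $M_k(\pi)$-free and has $\Phi_r(n,k)$ edges.
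\end{cons}

The remaining constructions use the parameters
\[ h=10^{-3},\qquad K=25000,\qquad \mu=\frac{7}{180}h^2,\qquad N=\frac{k}{2K-0.038h^2}. \]
Note that $\mu>0.038h^2$, and that $N$ need not be an integer. Let $Q$ be a large integer, assume $N\ge Q^8$, and put $B=Q\lceil QN\rceil$ and $\eps=Q^{-4}$. Until we fix $Q$ in Section~\ref{subs:final}, the symbol $o(1)$ denotes a quantity tending to zero as $Q\to\infty$, uniformly in everything else. The constants implied by $O(\cdot)$ are absolute.

A {\em block} is an interval of $B$ vertices of $\Omega_n$, and $\pos(v)\in\{1,\dots,B\}$ is the position of a vertex $v$ in its block. The {\em weight} of $v$ is
\[ w(v)=\frac{a}{Q-a}\in(0,\infty],\qquad\text{where }1\le a\le Q\text{ and }a\equiv\pos(v)\!\!\pmod Q. \]
So the proportion of a block having weight at most $q$ is $\lfloor Qq/(1+q)\rfloor/Q$. The parabola mentioned in the introduction is
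\[ \sigma(u)=51-\tfrac12(u-10)^2 . \]
We have $1\le\sigma^*(p)\le51$. The supremum defining $\sigma^*(p)$ is attained at $u_p=(10-p)_+$, and
\begin{equation}\label{eq:young}
\sigma(u)-pu\le\sigma^*(p)-\tfrac12(u-u_p)^2\qquad\text{for all }u,p\ge0.
\end{equation}

\begin{cons}[Chords]\label{c:chords}
For a bounded positive function $g$ on $(0,\infty)$, define a graph $G(g)$ on each block as follows. Two vertices $u<v$ of the block are adjacent if $p=\max\{w(u),w(v)\}$ is finite and
\[ k\le v-u\le k+Ng(p)/p. \]
We need two such graphs. Let $G=G(g_0)$, where
\[ g_0(p)=\begin{cases}K-200\,\sigma^*(p)-\mu&\text{if }p<2h,\\ K-200\,\sigma^*(p)&\text{if }p\ge2h,\end{cases} \]
and let $G^+$ be the graph given by the constant function $k/N-1/Q$. Since $0<g_0\le K$, we have $G\subseteq G^+$.
\end{cons}

\begin{cons}[Profiles]\label{c:profiles}
For real $t\ne\pm1$ and $i\in\{1,2\}$, define $f_i(t)$, $\theta_i(t)$ and $\tau_i(t)$ by the following table. (The functions $\tau_i$ are first used in Section~\ref{sec:ineq}.)
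\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|ccc}
 & f_1&\theta_1&\tau_1&f_2&\theta_2&\tau_2\\ \hline
|t|<1& t+3&0&-1&4-2t&1/2&1\\
|t|>1& 3t+1&0&1&4t-2&1/3&-1
\end{array}
\]
For $|t|\le100$ and $\zeta\in\R$, the {\em profile} $S=S_{i,t,\zeta}$ is the function
\begin{equation}\label{eq:profile}
S(u)=\sigma(u)-\frac{h^2}{2f_i(t)^2}\,\phi\!\left(\frac{f_i'(t)\zeta-f_i(t)u}{h}+\theta_i(t)\right),\qquad u\ge0.
\end{equation}
The {\em nodes} of $S$ are the real numbers $u$ for which the argument of $\phi$ is an integer. They form an arithmetic progression with difference $\Delta=h/|f_i(t)|$, where $h/402\le\Delta\le h/2$, and $S$ interpolates $\sigma$ linearly between consecutive nodes. Thus $S$ is concave, $\sigma-\Delta^2/8\le S\le\sigma$, and $S(0)>0$.

Number the segments of positive slope in the graph of $S$ from left to right, starting with $1$. We call the $j$th segment {\em piece $j$}, and write $q_j$ for its slope and $a_j$ for the amount by which it rises. We add a piece $0$ with $q_0=\infty$ and $a_0=S(0)$. There are $O(1)$ pieces, and $\sum_ja_j\le51$. Since the slopes decrease,
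\begin{equation}\label{eq:legendre}
S^*(p)=\sum_ja_j(1-p/q_j)_+ .
\end{equation}
For the same reason, the largest rise over a given horizontal distance is obtained by using the pieces in order. That is,
\begin{equation}\label{eq:greedy}
\text{if }0\le b_j\le a_j\text{ for all }j\text{ and }u=\sum_jb_j/q_j,\text{ then }u\le11\text{ and }\sum_jb_j\le S(u).
\end{equation}
\end{cons}

\begin{cons}[The triangle system $H$]\label{c:triangles}
Take four consecutive intervals $Z_2<X_1<Z_1<X_2$ of $\Omega_n$, starting at vertex $1$. Any remaining vertices are isolated. Each of $X_1$ and $X_2$ is partitioned into blocks.

Divide the real interval $[-100,100]$ into {\em steps} of length $\eps$. To each step we assign a {\em group of type $1$} and a {\em group of type $2$}, where a group is an interval of $\lfloor51\eps N\rfloor$ vertices. Let $\Gamma_i[a,b]$ denote the groups of type $i$ of the steps in $[a,b]$, arranged in the order of their steps. The sets $Z_1$ and $Z_2$ consist of the groups, in the following clockwise order:
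\begin{equation}\label{eq:order}
\begin{aligned}
Z_1:&\quad \Gamma_1[-100,-1],\quad \Gamma_2[1,100];\\
Z_2:&\quad \Gamma_2[-100,-1],\quad \Gamma_1[-1,1],\quad \Gamma_2[-1,1],\quad \Gamma_1[1,100].
\end{aligned}
\end{equation}
Hence $|Z_1|+|Z_2|\le20400N$. The cgh $H$ is the union of families $H(I_1,I_2)$, one for each pair of blocks $I_1<I_2$.

If $I_1$ and $I_2$ lie in the same set $X_i$, then $H(I_1,I_2)$ consists of the {\em inner} triangles, formed by an edge of $G^+$ in $I_1$ and any vertex of $I_2$.

If $I_1\subseteq X_1$ and $I_2\subseteq X_2$, then $H(I_1,I_2)$ consists of thin and fat triangles. A {\em thin} triangle is formed by an edge of $G$ in one of the two blocks and any vertex of the other. To define the fat triangles, consider $y_1\in I_1$, $y_2\in I_2$ and a group of type $i$ in $Z_m$, whose step has midpoint $t$. Their {\em offset} is
\begin{equation}\label{eq:offset}
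\zeta=(-1)^{i-1}\,\frac{\pos(y_1)-\pos(y_2)+(3-m)k}{N}.
\end{equation}
If $\{Q\zeta\}>1-1/Q$, we do nothing. Otherwise let $\hat\zeta=\lfloor Q\zeta\rfloor/Q$ be the {\em rounded offset}, and take the profile $S_{i,t,\hat\zeta}$. Allot the first $\lfloor a_0\eps N\rfloor$ vertices of the group to piece $0$, the next $\lfloor a_1\eps N\rfloor$ to piece $1$, and so on. For each vertex $z$ allotted to a piece $j$ with
\[ w(y_i)\le q_j, \]
we take $\{y_1,y_2,z\}$ as a {\em fat} triangle.
\end{cons}

\begin{cons}[The $r$-uniform cgh $H^r$]\label{c:general}
For $r\ge3$, let $H^r$ consist of all sets $\{u_1<\dots<u_r\}\subseteq\Omega_n$ such that $\{u_1,u_2,u_3\}\in H$, or $u_{l+1}-u_l<k$ for some $l<r$. A set of the second kind lies in no copy of $M_k^r$. In a copy of $M_k^r$, the initial triples of the edges form a copy of $M_k^3$. So $H^r$ is $M_k^r$-free whenever $H$ is $M_k^3$-free.
\end{cons}

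\section{An inequality for pairs of functions}\label{sec:ineq}

The gain in Theorem~\ref{thm:main} comes from the next lemma. Since $\phi$ has mean $1/6$, the left side has mean $5/3$. What matters is that $17/18$ is more than half of this.

\begin{lemma}\label{lem:waves}
For all real $\alpha$ and $\beta$,
\[ 3\phi(\alpha)+3\phi(\beta)+2\phi(\tfrac12+\alpha-\beta)+2\phi(\tfrac13-\alpha-\beta)\ge\tfrac{17}{18}. \]
\end{lemma}

\begin{proof}
The lines on which one of the four arguments is an integer cut the plane into bounded convex polygons, and the left side is concave on each of them. So it suffices to check the points at which two of the arguments are integers. Modulo $1$, and up to exchanging $\alpha$ and $\beta$ (which does not change the left side), these are $(0,0)$, $(0,\frac12)$, $(0,\frac13)$ and $(\frac5{12},\frac{11}{12})$. The values there are $\frac{17}{18}$, $\frac{37}{36}$, $\frac{17}{18}$ and $\frac{23}{24}$.
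\end{proof}

The next lemma rests on Jacobi's classical transformation of the second variation; see~\cite{GF}. We call $\{t:|t|<1\}$ the {\em inside} and $\{t:|t|>1\}$ the {\em outside}.

\begin{lemma}\label{lem:jacobi}
Let $|\kappa|<\lambda$, and let $f(t)=\kappa t+\lambda$ inside and $f(t)=\lambda t+\kappa$ outside. Then the measure $dt/f(t)^2$ gives the inside and the outside the same mass $\nu=2/(\lambda^2-\kappa^2)$.

Let $x:\R\to\R$ be continuous and piecewise linear, with $x(t)=c+ut$ whenever $|t|$ is large, and put $W=f'x-fx'$. With respect to this measure, normalized on each of the two parts, $W$ has means
\[ W_{\rm in}=\frac{\lambda+\kappa}{2}\,x(-1)-\frac{\lambda-\kappa}{2}\,x(1),\qquad
W_{\rm out}=\frac{\lambda+\kappa}{2}\,x(-1)+\frac{\lambda-\kappa}{2}\,x(1), \]
and its variances satisfy
\[ \int_\R(x'-u)^2\,dt=\nu\,(\Var_{\rm in}W+\Var_{\rm out}W). \]
\end{lemma}

\begin{proof}
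We have $|f|\ge\lambda-|\kappa|>0$, and the masses are found by direct integration. For the function $c+ut$, the value of $W$ is $\kappa c-\lambda u$ throughout the inside and $\lambda c-\kappa u$ throughout the outside, in agreement with the stated means. Subtracting this function changes neither variance, so we may assume $c=u=0$.

The formulas for the means now follow by integrating $W/f^2=-(x/f)'$ over each part. On each part we also have
\[ (x')^2=\frac{W^2}{f^2}+\left(\frac{f'x^2}{f}\right)', \]
and therefore
\[ \int_\R(x')^2=\int_\R\frac{W^2}{f^2}-\frac{\lambda-\kappa}{\lambda+\kappa}\,x(1)^2-\frac{\lambda+\kappa}{\lambda-\kappa}\,x(-1)^2
=\int_\R\frac{W^2}{f^2}-\nu\,(W_{\rm in}^2+W_{\rm out}^2). \qedhere \]
\end{proof}

The function $f_1$ is the case $(\kappa,\lambda)=(1,3)$, with $\nu=1/4$, and $f_2$ is the case $(\kappa,\lambda)=(-2,4)$, with $\nu=1/6$. In particular
\begin{equation}\label{eq:mass}
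\int_\R\bigl(f_1^{-2}+f_2^{-2}\bigr)\,dt=\frac56 .
\end{equation}

\begin{lemma}\label{lem:energy}
Let $x_1,x_2$ be continuous piecewise linear functions on $[-100,100]$, let $u_1,u_2\in\R$, and put
\begin{equation}\label{eq:xi}
\xi_i(t)=\frac{f_i'(t)\bigl(x_i(t)-x_{3-i}(\tau_i(t))\bigr)-f_i(t)x_i'(t)}{h}+\theta_i(t).
\end{equation}
Then
\[ \frac12\sum_{i=1}^2\int_{-100}^{100}\left((x_i'-u_i)^2+\frac{h^2\phi(\xi_i)}{f_i^2}\right)dt\ \ge\ \mu. \]
\end{lemma}

\begin{proof}
Dividing $x_i$ and $u_i$ by $h$, we may take $h=1$ in this proof, and we must show that the sum of the two integrals is at least $7/90$. The sum is smallest when $u_i$ is the mean of $x_i'$, so assume this. We extend $x_i$ to $\R$ by the affine function of slope $u_i$ which agrees with it at $-100$ and at $100$, and extend $\xi_i$ by~\eqref{eq:xi}.

On each of the two parts, $\xi_i$ differs from $f_i'x_i-f_ix_i'$ by a constant. By Lemma~\ref{lem:jacobi}, the means of $\xi_1$ outside and inside are
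\[ \alpha=2x_1(-1)+x_1(1)-3x_2(1)\qquad\text{and}\qquad \beta=2x_1(-1)-x_1(1)-x_2(-1). \]
Likewise the means of $\xi_2$ inside and outside are
\begin{align*}
x_2(-1)-3x_2(1)+2x_1(1)+\tfrac12&=\tfrac12+\alpha-\beta,\\
x_2(-1)+3x_2(1)-4x_1(-1)+\tfrac13&=\tfrac13-\alpha-\beta.
\end{align*}
Since $a^2+\phi(a)$ is convex, every bounded random variable $\xi$ satisfies $\Var\xi+\mathbb{E}\phi(\xi)\ge\phi(\mathbb{E}\xi)$. Apply this to $\xi_1$ and $\xi_2$ on each part. By Lemmas~\ref{lem:jacobi} and~\ref{lem:waves},
\[ \sum_{i=1}^2\int_\R\left((x_i'-u_i)^2+\frac{\phi(\xi_i)}{f_i^2}\right)
\ge\frac{\phi(\alpha)+\phi(\beta)}{4}+\frac{\phi(\frac12+\alpha-\beta)+\phi(\frac13-\alpha-\beta)}{6}\ge\frac{17}{216}. \]
The range $|t|>100$ contributes at most
\[ \frac14\int_{|t|>100}\bigl(f_1^{-2}+f_2^{-2}\bigr)\,dt=\frac14\left(\frac{200}{89999}+\frac{200}{159996}\right)<\frac1{1080}=\frac{17}{216}-\frac7{90}. \qedhere \]
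\end{proof}

\section{Proof of Theorem~\ref{thm:main}: no $k$ triangles cross pairwise}\label{sec:free}

In this section we show that $H$ is $M_k^3$-free once $Q$ is large enough.

\subsection{Two lemmas on blocks.} A sequence of vertices of small weight has to skip many other vertices.

\begin{lemma}\label{lem:skip}
If $v_1<\dots<v_s$ lie in one block and have weight at most $q$, then
\[ (v_s-s)-(v_1-1)\ge s/q-Q. \]
\end{lemma}

\begin{proof}
The left side counts the vertices between $v_1$ and $v_s$ which are not in the sequence. We may assume that $q$ is finite. The vertices of weight at most $q$ form runs of length $a=\lfloor Qq/(1+q)\rfloor\ge1$, separated by runs of $Q-a\ge a/q$ other vertices. The sequence meets at least $s/a$ runs of the first kind, so it skips at least $(s/a-1)(Q-a)\ge s/q-Q$ vertices.
\end{proof}

\begin{lemma}\label{lem:chords}
Let $1\le s\le k$, and let $v_1<\dots<v_{k+s}$ be vertices with $\{v_l,v_{l+k}\}\in G(g)$ for $1\le l\le s$. Then these vertices lie in one block, and for some $p\in[1/Q,Q]$,
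\[ s+pD\le Ng(p)+2Q^2,\qquad\text{where }D=(v_{k+1}-(k+1))-(v_s-s)\ge0. \]
\end{lemma}

\begin{proof}
Each chord lies in a block and spans the interval $[v_s,v_{k+1}]$, so there is only one block. Let $p$ be the largest weight of an end of a chord, attained on $\{v_l,v_{l+k}\}$. Applying Lemma~\ref{lem:skip} to $v_l,\dots,v_s$ and to $v_{k+1},\dots,v_{k+l}$ gives
\[ \frac{Ng(p)}{p}\ge v_{l+k}-v_l-k\ge\Bigl(\frac{s-l+1}{p}-Q\Bigr)+D+\Bigl(\frac lp-Q\Bigr). \]
Now multiply by $p$, and note that every finite weight lies in $[1/Q,Q]$.
\end{proof}

\subsection{The shape of a crossing matching.}

Suppose that $H$ contains a copy $\mathcal M$ of $M_k^3$. First suppose that one of its triangles lies inside $X_i$. Crossing triangles alternate, so every triangle of $\mathcal M$ then has at least two vertices in $X_i$. Reading clockwise from the start of $X_i$, the first two vertices of each triangle form an edge of $G^+$. Lemma~\ref{lem:chords} with $s=k$ gives $k\le k-N/Q+2Q^2$, which is false. So every triangle of $\mathcal M$ is thin or fat.

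List the vertices of $\mathcal M$ as $v_1,\dots,v_{3k}$, clockwise from the start of $X_1$. The triple $(v_l,v_{l+k},v_{l+2k})$ lies in one of
\[ X_1\times X_1\times X_2,\qquad X_1\times Z_1\times X_2,\qquad X_1\times X_2\times X_2,\qquad X_1\times X_2\times Z_2. \]
All three of its vertices move clockwise as $l$ increases, so the four kinds occur in this order. Let $s_i$ be the number of thin triangles of $\mathcal M$ with two vertices in $X_i$. By Lemma~\ref{lem:chords}, $s_i\le KN+2Q^2$. There are at most $|Z_1|+|Z_2|\le20400N$ fat triangles, and $k>49999N$. Hence $s_1$ and $s_2$ are both positive.

Now Lemma~\ref{lem:chords} applies to the $k+s_i$ vertices of $\mathcal M$ in $X_i$, and they lie in one block. For $v_l\in X_1\cup X_2$, define its {\em level} to be $(\pos(v_l)-l)/N$. Levels are nondecreasing along each $X_i$. Let $A_i$ and $A_i+d_i$ be the levels of the $s_i$th and the $(k+1)$st vertices of $\mathcal M$ in $X_i$. The lemma gives $p_i\in[1/Q,Q]$ with
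\begin{equation}\label{eq:thin}
s_i/N+p_id_i\le g_0(p_i)+o(1).
\end{equation}
In particular $d_i=O(Q)$. The order of the four kinds of triangles has the following consequences.

\begin{enumerate}
\item[(a)] The vertex in $X_i$ of a fat triangle lies between the $s_i$th and the $(k+1)$st vertices of $\mathcal M$ in $X_i$.
\item[(b)] The fat triangles meet $X_1$ in the order in which their vertices outside $X_1\cup X_2$ appear in $Z_1$ followed by $Z_2$. They meet $X_2$ in the order given by $Z_2$ followed by $Z_1$.
\item[(c)] The offset of a fat triangle through a group of type $i$ is the level of its vertex in $X_i$ minus the level of its vertex in $X_{3-i}$.
\end{enumerate}

Indeed, if the group lies in $Z_m$, then the indices of the two vertices in (c) differ by $(3-m)k$, as in~\eqref{eq:offset}. Comparing (b) with~\eqref{eq:order} gives the property for which the order of the groups was chosen.

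\begin{enumerate}
\item[(d)] Along $X_i$, the groups of type $i$ are met in the order of their steps. Along $X_{3-i}$, a group of type $i$ with midpoint $t$ is met after $\Gamma_{3-i}[-100,\tau_i(t)]$ and before $\Gamma_{3-i}[\tau_i(t),100]$.
\end{enumerate}

\subsection{Counting the fat triangles of $\mathcal M$.}

Call a group {\em bad} if two triangles of $\mathcal M$ through it have different rounded offsets. Every fat triangle has $\{Q\zeta\}\le1-1/Q$, so these two offsets differ by at least $Q^{-2}$. By (c), the level increases by at least $Q^{-2}$ between the two triangles, in $X_1$ or in $X_2$. By (a) and (b) there are at most $Q^2(d_1+d_2)=O(Q^3)$ bad groups. They meet $O(Q^3\eps N)=O(N/Q)$ triangles of $\mathcal M$, which we discard.

The remaining triangles through a given group all use the same profile $S$. (If there are none, we may choose the profile freely.) Let the group have type $i$, and suppose that $b_j\eps N$ of these triangles use vertices allotted to piece $j$, so that $0\le b_j\le a_j$. Define a continuous piecewise linear function $x_i$ on $[-100,100]$ by $x_i(-100)=A_i$ and
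\[ x_i'=\sum_jb_j/q_j\qquad\text{on the step of this group.} \]
By~\eqref{eq:greedy}, we have $0\le x_i'\le11$, and
\begin{equation}\label{eq:group}
\text{the group meets at most }\eps N\,S(x_i')\text{ of the remaining triangles.}
\end{equation}

We next compare $x_i$ with the levels. The triangles which use piece $j$ in this group meet $X_i$ in consecutive vertices of $\mathcal M$, each of weight at most $q_j$. By Lemma~\ref{lem:skip}, the level increases along them by at least $\eps b_j/q_j-Q/N$. There are $O(Q^4)$ pieces over all groups, so the errors add up to $O(Q^5/N)=O(Q^{-3})$. In view of (a), it follows that
\[ \rho_i:=d_i-\int_{-100}^{100}x_i'\,dt+Q^{-2}\ \ge\ 0. \]
Consider the vertex in $X_i$ of any remaining fat triangle, and let $\ell$ be its level. Suppose that the groups of type $i$ which precede its group along $X_i$ are those of $\Gamma_i[-100,a]$. Add up the increases before the vertex and after it, ignoring the at most $11\eps$ due to its own group. We get
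\[ \ell\ge x_i(a)-Q^{-2}\qquad\text{and}\qquad A_i+d_i-\ell\ge x_i(100)-x_i(a)-Q^{-2}, \]
that is, $-Q^{-2}\le\ell-x_i(a)\le\rho_i$.

Put $\rho=\rho_1+\rho_2$. By (c) and (d), the rounded offset used in a group of type $i$ satisfies
\[ \bigl|\,\hat\zeta-\bigl(x_i(t)-x_{3-i}(\tau_i(t))\bigr)\bigr|\le\rho+o(1) \]
for every $t$ in its step. For a group with no remaining triangles, we choose $\hat\zeta$ so that this holds. Since $|f_i'|\le4$, the argument of $\phi$ in the expression~\eqref{eq:profile} for $S(x_i')$ is then within $4\rho/h+o(1)$ of the number $\xi_i(t)$ defined in~\eqref{eq:xi}.

Let $R$ be the number of fat triangles of $\mathcal M$, including the discarded ones. From now on, integrals in this section are over $[-100,100]$. Summing~\eqref{eq:group} over all groups and using $S\le\sigma$ gives
\begin{equation}\label{eq:fatweak}
\frac RN\le\sum_{i=1}^2\int\sigma(x_i')+o(1).
\end{equation}
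Using~\eqref{eq:profile} instead, together with~\eqref{eq:mass} and the Lipschitz property of $\phi$, we get
\begin{equation}\label{eq:fatstrong}
\frac RN\le\sum_{i=1}^2\int\left(\sigma(x_i')-\frac{h^2\phi(\xi_i)}{2f_i^2}\right)+2h\rho+o(1).
\end{equation}

\subsection{The contradiction.}

Since $p_iQ^{-2}=o(1)$, inequality~\eqref{eq:thin} can be written as $s_i/N\le g_0(p_i)-p_i\rho_i-p_i\int x_i'+o(1)$. Then~\eqref{eq:young} yields
\begin{equation}\label{eq:system}
\frac{s_i}{N}+\int\sigma(x_i')\le g_0(p_i)+200\,\sigma^*(p_i)-p_i\rho_i-\frac12\int(x_i'-u_{p_i})^2+o(1).
\end{equation}
Recall that $k=s_1+s_2+R$.

\medskip
{\bf Case 1.} $p_1<2h$ or $p_2<2h$. The quantity $g_0(p_i)+200\,\sigma^*(p_i)$ equals $K-\mu$ for one value of $i$ and is at most $K$ for the other. So~\eqref{eq:fatweak} and~\eqref{eq:system} give $k/N\le2K-\mu+o(1)$.

\medskip
{\bf Case 2.} $p_1,p_2\ge2h$. Now $p_1\rho_1+p_2\rho_2\ge2h\rho$. So~\eqref{eq:fatstrong}, \eqref{eq:system} and Lemma~\ref{lem:energy} give
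\[ \frac kN\le2K-\frac12\sum_{i=1}^2\int\left((x_i'-u_{p_i})^2+\frac{h^2\phi(\xi_i)}{f_i^2}\right)+o(1)\le2K-\mu+o(1). \]

But $k/N=2K-0.038h^2$ and $\mu>0.038h^2$, so both cases are impossible for large $Q$. Hence $H$ is $M_k^3$-free. \qed

\section{Proof of Theorem~\ref{thm:main}: the number of edges}\label{sec:count}

\subsection{Triangles on a pair of blocks.}

Chords and fat triangles are both counted by the probability measure
\[ d\omega=\frac{2\,dp}{(1+p)^3}\qquad\text{on }(0,\infty). \]

\begin{lemma}\label{lem:countchords}
In each block, $G$ has at least $\bigl(\int g_0\,d\omega-o(1)\bigr)NB$ edges, and $G^+$ has at least $(1-o(1))kB$ edges.
\end{lemma}

\begin{proof}
Let $g$ be either of the two functions. The permitted lengths are $O(QN)=O(B/Q)$, so the end of the block affects only $O(B/Q)$ choices of the left end of a chord. Let $1\le a<Q$ and $p=a/(Q-a)$. There are $2a-1$ ordered pairs of residues modulo $Q$ for which the larger weight is $p$. Each pair gives $(1-o(1))B/Q$ unaffected left ends, each with at least $Ng(p)/(pQ)-1$ right ends. So the number of edges divided by $NB$ is at least
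\[ \sum_{a=1}^{Q-1}\frac{(2a-1)(Q-a)}{aQ^2}\,g\Bigl(\frac a{Q-a}\Bigr)-o(1)
=\int_0^12(1-y)\,g\Bigl(\frac y{1-y}\Bigr)\,dy-o(1). \]
The substitution $p=y/(1-y)$ turns the last integral into $\int g\,d\omega$.
\end{proof}

\begin{lemma}\label{lem:countfat}
For blocks $I_1\subseteq X_1$ and $I_2\subseteq X_2$, the number of fat triangles in $H(I_1,I_2)$ is at least
\[ \left(400\int\sigma^*\,d\omega-1.03\cdot\frac{5}{144}h^2-o(1)\right)NB^2 . \]
\end{lemma}

\begin{proof}
Fix a group of type $i$ whose step has midpoint $t$. Let $\Delta=h/|f_i(t)|$, and for an integer $c$ let $S_c=S_{i,t,c/Q}$. Since $f_i'(t)/h$ is an integer, $S_c$ depends only on $c$ modulo $Q$.

Fix $y_i\in I_i$ and let $y_{3-i}$ run through its block. The offset runs through $B\ge Q^2N$ terms of an arithmetic progression with difference $\pm1/N$. So for each residue $c$, a proportion $(1+o(1))/Q$ of the choices have $\{Q\zeta\}\le1-1/Q$ and $\lfloor Q\zeta\rfloor\equiv c\pmod Q$. A proportion $q/(1+q)-O(1/Q)$ of the vertices $y_i$ have weight at most $q$, and integration by parts gives
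\[ \int(1-p/q)_+\,d\omega=\frac q{1+q}. \]
By~\eqref{eq:legendre}, every profile $S$ therefore satisfies $\sum_ja_jq_j/(1+q_j)=\int S^*d\omega$. So the number of fat triangles of $H(I_1,I_2)$ through the group is
\begin{equation}\label{eq:onegroup}
\left(\frac1Q\sum_{c=1}^Q\int S_c^*\,d\omega+o(1)\right)\eps NB^2 .
\end{equation}

If $p\le9$, then $u_p\ge1$, so the node of $S_c$ nearest to $u_p$ is positive. Let $\delta_c$ be its distance from $u_p$. Evaluating at this node shows that $S_c^*(p)\ge\sigma^*(p)-\delta_c^2/2$. As $c$ varies, $f_i'(t)c/(hQ)$ is uniformly distributed over a subgroup of $\R/\mathbb Z$ of order at least $Q/4000$. Hence the average of $\delta_c^2/2$ is $\Delta^2/24+o(1)$. For $p>9$ we use $S_c^*\ge\sigma^*-\Delta^2/8$; this range has $\omega$-measure $1/100$. Altogether
\[ \frac1Q\sum_{c=1}^Q\int S_c^*\,d\omega\ge\int\sigma^*\,d\omega-1.03\cdot\frac{\Delta^2}{24}-o(1). \]
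Finally we sum~\eqref{eq:onegroup} over the $400/\eps$ groups. By~\eqref{eq:mass}, the sum of $\eps\Delta^2$ over all groups is at most $\frac56h^2+o(1)$.
\end{proof}

Since $\omega((0,2h))\le4h$, we have $\int g_0\,d\omega\ge K-200\int\sigma^*d\omega-4h\mu$. Each edge of $G$ in $I_1$ or $I_2$ gives $B$ thin triangles. When we add the fat triangles, the terms involving $\sigma^*$ cancel. For $I_1\subseteq X_1$ and $I_2\subseteq X_2$ we obtain
\[ \frac{|H(I_1,I_2)|}{NB^2}\ge2K-8h\mu-1.03\cdot\frac5{144}h^2-o(1)\ge2K-0.0361h^2-o(1). \]
For large $Q$ this exceeds $k/N=2K-0.038h^2$ by at least $0.0018h^2$. As $N>k/50000$, we conclude that
\begin{equation}\label{eq:gain}
|H(I_1,I_2)|\ge(1+3.6\cdot10^{-14})\,kB^2\qquad\text{if }I_1\subseteq X_1\text{ and }I_2\subseteq X_2 .
\end{equation}
For all other pairs of blocks, Lemma~\ref{lem:countchords} shows that for large $Q$,
\begin{equation}\label{eq:noloss}
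|H(I_1,I_2)|\ge(1-10^{-15})\,kB^2 .
\end{equation}

\subsection{Completing the proof.}\label{subs:final}

Fix $Q$ so large that $H$ is $M_k^3$-free, that~\eqref{eq:gain} and~\eqref{eq:noloss} hold, and that $B\ge k$. Put $k_0=2KQ^8$, so that $N\ge Q^8$ for $k\ge k_0$. Now $B=O(k)$. For the rest of this proof $r$ is fixed, and $o(1)$ refers to the limit $n/k\to\infty$.

Let $X_1\cup X_2$ consist of $b=\lfloor(n-|Z_1|-|Z_2|)/B\rfloor$ blocks, of which $\lfloor b/(r-1)\rfloor$ lie in $X_1$. The cgh $H^r$ of Construction~\ref{c:general} is $M_k^r$-free. The number of its edges with $u_{l+1}-u_l<k$ for some $l$ is
\begin{equation}\label{eq:short}
\binom nr-\binom{n-(r-1)(k-1)}r=(r-1-o(1))(k-1)\binom n{r-1}.
\end{equation}

Next choose blocks $I_1<\dots<I_{r-1}$, none of them adjacent to another one or to $Z_1\cup Z_2$. There are $(1-o(1))\binom b{r-1}$ choices. The proportion of them with exactly one block in $X_1$ tends to $(1-\frac1{r-1})^{r-2}>1/e$. The largest vertex of every triangle in $H(I_1,I_2)$ lies in $I_2$. So adding one vertex from each of $I_3,\dots,I_{r-1}$ gives an edge of $H^r$. These edges are distinct. None of them is counted in~\eqref{eq:short}, because the edges of $G^+$ have length at least $k$. By~\eqref{eq:gain} and~\eqref{eq:noloss}, their number is at least
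\[ \left(1-10^{-15}+\frac{3.6\cdot10^{-14}}{e}-o(1)\right)kB^{r-1}\binom b{r-1}
\ge\bigl(1+1.2\cdot10^{-14}-o(1)\bigr)\,k\binom n{r-1}. \]
Adding~\eqref{eq:short} proves Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:patterns}: three equal signs}\label{sec:patterns}

Fix $k\ge k_0$. Say that $\pi\in\{+,-\}^r$ {\em fails at $n$} if $n\ge rk$ and $\oex(n,M_k(\pi))>\Phi_r(n,k)$. Equivalently, some family of fewer than $|L(n,\pi)|$ sets contains an edge of every copy of $M_k(\pi)$ on $\{1,\dots,n\}$.

\begin{lemma}\label{lem:extend}
Let $\pi'$ be a proper initial or final segment of $\pi$. If $\pi'$ fails at some $n_0$, then $\pi$ fails at every sufficiently large $n$.
\end{lemma}

\begin{proof}
Reversing the order of the vertices if necessary, we may assume $\pi'=(\pi_1,\dots,\pi_s)$. Replacing $\pi$ by $-\pi$ if necessary, we may assume $\pi_s=+$. Let $\mathcal B'$ be a family of fewer than $|L(n_0,\pi')|$ sets which contains an edge of every copy of $M_k(\pi')$ on $\{1,\dots,n_0\}$. Let $\mathcal B$ consist of the sets $\{u_1<\dots<u_r\}\subseteq\{1,\dots,n\}$ such that
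\[ \{u_1,\dots,u_s\}\in\mathcal B',\qquad\text{or}\qquad u_s>n_0\ \text{ and }\ \{u_1,\dots,u_r\}\in L(n,\pi). \]

Consider a copy of $M_k(\pi)$. The largest vertex of its $s$th interval belongs to its $k$th edge. If this vertex exceeds $n_0$, then the $k$th edge lies in $\mathcal B$. Otherwise the first $s$ intervals form a copy of $M_k(\pi')$ on $\{1,\dots,n_0\}$, and again some edge lies in $\mathcal B$.

Each member of $L(n_0,\pi')$ is the initial part of $(1+o(1))\binom n{r-s}$ members of $L(n,\pi)$ as $n\to\infty$, and all of these have $u_s\le n_0$. Each member of $\mathcal B'$ is the initial part of at most $\binom n{r-s}$ sets. Therefore
\[ |L(n,\pi)|-|\mathcal B|\ge\bigl(|L(n_0,\pi')|-|\mathcal B'|-o(1)\bigr)\binom n{r-s}, \]
which is positive for large $n$.
\end{proof}

By Theorem~\ref{thm:main} with $r=3$, a vector of three equal signs fails at all large $n$. We extend it to $\pi$, first to the right and then to the left, using Lemma~\ref{lem:extend} at most twice. \qed

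\section{Concluding Remarks}\label{sec:remarks}

$\bullet$ For triangles, Theorem~\ref{thm:main} and~\eqref{eq:known} place the coefficient of $(k-1)\binom n2$ between $3+10^{-14}$ and $4$ when $k$ is large. Our construction is a small perturbation of one with coefficient $3$, and we see no reason to think that it is close to optimal.

\begin{problem}
Determine the asymptotic behavior of $\cex(n,M_k^3)/\bigl(k\binom n2\bigr)$ as $k$ and $n/k$ tend to infinity. Can the constant $10^{-14}$ in Theorem~\ref{thm:main} be replaced by one which tends to infinity with $r$, if $k_0$ may depend on $r$?
\end{problem}

$\bullet$ The value of $k_0$ given by the proof is enormous, and the method says nothing about small $k$. It also does not apply to patterns without three consecutive equal signs.

\begin{problem}
What is the least $k$ such that $\cex(n,M_k^3)>\Phi_3(n,k)$ for some $n$? In particular, is $\cex(n,M_3^3)=\binom n3-\binom{n-6}3$ for all $n\ge9$?
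\end{problem}

$\bullet$ Two vertex-disjoint $(r-1)$-simplices with vertices on the moment curve in $\R^{2r-2}$ intersect exactly when their vertices alternate. Oppermann and Thomas~\cite{OT} showed that the largest crossing-free families correspond to the triangulations of the cyclic polytope. By Theorem~\ref{thm:main}, in every even dimension $2r-2\ge4$, a family of such simplices with no $k$ pairwise crossing can outnumber the $(r-1)$-faces of $k-1$ triangulations put together. A higher-dimensional theory of multitriangulations defined by this condition cannot have the face count suggested by the plane.

\medskip

$\bullet$ Multitriangulations are dual to pseudoline arrangements~\cite{PP}. In that form the Capoyleas--Pach theorem resembles Ivanov's theorem~\cite{Ivanov} that a two-dimensional Finsler disc with minimizing geodesics has least Holmes--Thompson area among discs with no smaller boundary distances. The corresponding question in higher dimensions is discussed by Burago and Ivanov~\cite{BI}. This analogy suggested perturbing a continuous extremal family, although no result from that subject is used in our proofs.

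\end{document}
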